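# The exact constant in the redundancy of channel simulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flamich showed that simulating $n$ copies of a non-singular channel costs at least the functional information $F_n$, and hence at least $nI+(\frac12-o(1))\ln n$ nats. We prove a stronger converse. For channels that are smooth on some part of their input space, including the Gaussian channel, the optimal cost is $nI+\frac12\ln(2\pi e nV)-\gamma+o(1)$. Here $V$ is the conditional variance of the information density and $\gamma$ is Euler's constant. This matches a recent upper bound of Li and exceeds $F_n$ by $1-\gamma+o(1)$. For every non-singular channel, discrete or not, we show that the cost exceeds $F_n$ by at least a positive constant for all large $n$.

## 1. Introduction

### Setting

Logarithms are natural. We write $\varphi$ and $\Phi$ for the standard normal density and distribution function, and $\bar\Phi=1-\Phi$.

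Let $(X,Y)\sim P_{XY}$ take values in Polish spaces, with $I=I(X;Y)<\infty$. Put
$$r=\frac{dP_{XY}}{d(P_X\otimes P_Y)},\qquad V=\mathbb E\,\mathrm{Var}[\ln r(X,Y)\mid Y].$$
The channel is *non-singular* if $r(X,Y)$ is not almost surely a function of $Y$, that is, if $V>0$. Bold letters denote blocks of length $n$, and
$$\imath(\mathbf x;\mathbf y)=\sum_i\ln r(x_i,y_i)\in[-\infty,\infty).$$

A *scheme* consists of common randomness $Z$ independent of $\mathbf X$, and a measurable function $\mathbf Y$ of $(\mathbf X,Z)$, such that $(\mathbf X,\mathbf Y)\sim P_{XY}^{\otimes n}$. The cost of channel simulation, also called relative entropy coding, is
$$H_n=\inf_{\text{schemes}}H(\mathbf Y\mid Z).$$
The least expected length of a prefix-free code lies between $H_n/\ln2$ and $H_n/\ln 2+1$ bits.

The *functional information*, or expected channel simulation divergence, is
$$F_n=-\mathbb E\int_0^\infty w_{\mathbf Y}(h)\ln w_{\mathbf Y}(h)\,dh,\qquad w_{\mathbf y}(h)=P_X^{\otimes n}\{\mathbf x:e^{\imath(\mathbf x;\mathbf y)}>h\}.$$
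Both $H_n$ and $F_n$ are finite [1, 2].

### Previous results

The main converse theorems of Flamich's thesis [1], also proved in Flamich, Sriramu and Wagner [3], are
$$H_n\ge F_n\qquad\text{and}\qquad H_n\ge nI+(\tfrac12-o(1))\ln n. \tag{1}$$
The second is for non-singular channels whose information density has finite variance. The first extends a bound of Li and El Gamal [2] for discrete $Y$. Sriramu and Wagner [4] showed that the coefficient $\frac12$ is achievable.

Hill, Alajaji, Linder and Flamich [5, 6] then proved $H_n\le F_n+1$. The best known upper bound for memoryless channels is due to Li [7], who used the Poisson functional representation of [2] to prove
$$H_n\le nI+\tfrac12\ln\big(2\pi e(nV+\pi^2/6)\big)-\gamma. \tag{2}$$

Li also found the optimal constant for the worst one-shot channel with a given large mutual information. For a fixed memoryless channel, the best general converse known to me is still $H_n\ge F_n$. Since $F_n\le nI+\frac12\ln(2\pi e(nV+1))-1$ [7], that converse cannot come closer than $1-\gamma$ to (2).

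### New results

We close this gap under the following condition.

**(S)** There are independent random variables $G\sim\mathcal N(0,1)$ and $S$, and a measurable map $\kappa$, with $\kappa(G,S)\sim P_X$. The curves $g\mapsto P_{Y|X=\kappa(g,s)}$ are Lipschitz in Hellinger distance, uniformly in $s$, and are non-constant for a set of $s$ of positive probability.

Condition (S) is local. It holds whenever $X\in\mathbb R^d$ and there is one open cube $Q$ such that

- $P_X$ dominates a positive multiple of Lebesgue measure on $Q$, and
- $x\mapsto P_{Y|X=x}$ is Hellinger-Lipschitz and non-constant on $Q$.

To see this, note that the channel is non-constant on some axis-parallel segment of $Q$, and hence on all nearby parallel segments. Write $P_X$ as a mixture of $\mathrm{Unif}(Q)$ and another law. In the uniform component, generate the coordinate along that axis as an affine function of $\Phi(G)$. Let $S$ carry all the other randomness.

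Thus (S) covers every additive noise of finite Fisher information, such as Gaussian or Laplace noise, when the input has a density bounded below on some interval. It also covers $Y\sim\mathrm{Bernoulli}(X)$ and $Y\sim\mathrm{Poisson}(X)$ with such inputs.

**Theorem 1.** Assume (S) and $V<\infty$. Then $V>0$ and, as $n\to\infty$,
$$H_n=nI+\tfrac12\ln(2\pi e\,nV)-\gamma+o(1),\qquad H_n-F_n\to1-\gamma .$$

So the Poisson functional representation is optimal up to $o(1)$, and the bound $H_n\ge F_n$ is asymptotically loose by exactly $1-\gamma$ nats, about $0.61$ bits. For the Gaussian channel with Gaussian input and signal-to-noise ratio $P$, one has $V=P(P+2)/(2(1+P)^2)$, so
$$H_n=\frac n2\ln(1+P)+\frac12\ln\frac{\pi e\,nP(P+2)}{(1+P)^2}-\gamma+o(1).$$

The second theorem needs neither smoothness nor a variance assumption.

**Theorem 2.** For every non-singular channel with $I<\infty$ there is $c>0$ such that $H_n\ge F_n+c$ for all sufficiently large $n$.

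Non-singularity cannot be dropped, since $H_n=F_n$ when $Y=X$ is discrete. The constant $c$ is explicit but small. I do not determine the exact constant for discrete inputs, where (S) fails.

**Idea of the proofs.** The bound $H_n\ge F_n$ is a union bound over the likelihood balls around the codewords. It is tight only if these balls tile the input space, and Theorem 2 shows that they must overlap. For Theorem 1 we reveal a very slightly perturbed copy of the input. The balls can then be replaced by Gaussian half-spaces. Small half-spaces of total measure $\lambda$ cover at most about $1-e^{-\lambda}$ of Gaussian space, which is what independent events would cover.

## 2. The excess cost as a covering defect

Fix a scheme with $H(\mathbf Y\mid Z)<\infty$. Given $Z$, the output has a probability mass function $\pi=\pi_Z$. Call $\mathbf y$ a *codeword* if $\pi(\mathbf y)>0$.

Let $\Theta\sim\mathrm{Unif}(0,1)$ be independent of $(\mathbf X,Z)$. For fixed $\mathbf y$ and $\theta\in[-\infty,\infty)$, define
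$$q_{\mathbf y}(\theta)=\mathbb P(\imath(\mathbf X;\mathbf y)>\theta),\qquad \rho_{\mathbf y}(\theta)=q_{\mathbf y}(\theta)+\Theta\,\mathbb P(\imath(\mathbf X;\mathbf y)=\theta).$$
The function $\rho_{\mathbf y}$ is non-increasing. The randomised rank $\rho_{\mathbf y}(\imath(\mathbf X;\mathbf y))$ is uniform on $(0,1)$ and independent of $Z$. Write
$$\imath=\imath(\mathbf X;\mathbf Y),\qquad \rho=\rho_{\mathbf Y}(\imath),\qquad R=\rho/\pi(\mathbf Y).$$

**Lemma 3.** We have $\mathbb E[-\ln\rho]=F_n+1$, and $\mathbb P(R\le v)\le v$ for all $v>0$. Moreover,
$$H(\mathbf Y\mid Z)-F_n=1+\mathbb E\ln R=\int_0^\infty\big(\min\{v,1\}-\mathbb P(R\le v)\big)\frac{dv}v. \tag{3}$$

*Proof.* Fix $\mathbf y$. The event $\{e^{\imath(\mathbf X;\mathbf y)}>h\}$ agrees almost surely with $\{\rho_{\mathbf y}(\imath(\mathbf X;\mathbf y))<w_{\mathbf y}(h)\}$. The conditional law of $\mathbf X$ given $\mathbf Y=\mathbf y$ has density
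$$e^{\imath(\mathbf x;\mathbf y)}=\int_0^\infty 1\{e^{\imath(\mathbf x;\mathbf y)}>h\}\,dh$$
with respect to $P_X^{\otimes n}$. Therefore
$$\mathbb E[-\ln\rho\mid\mathbf Y=\mathbf y]=\int_0^\infty\!\!\int_0^{w_{\mathbf y}(h)}(-\ln p)\,dp\,dh=\int_0^\infty(w_{\mathbf y}-w_{\mathbf y}\ln w_{\mathbf y})\,dh.$$
Since $\int w_{\mathbf y}=1$, the first claim follows.

A union bound over the codewords gives $\mathbb P(R\le v\mid Z)\le\sum_{\mathbf y}v\pi(\mathbf y)=v$.

Finally, (3) follows from $H(\mathbf Y\mid Z)=\mathbb E[-\ln\pi(\mathbf Y)]$ and $\ln R=\int_0^\infty(1\{v>1\}-1\{R\le v\})\,dv/v$. ∎

The integrand in (3) is non-negative, which recovers $H_n\ge F_n$. Both theorems improve on the union bound just used.

## 3. Covering Gaussian space by half-spaces

For $t>0$ let
$$\psi(t)=\inf_{b\ge0}e^{b^2/2}\Phi(t-b)\le\Phi(t),\qquad \eta(t)=\sup_{s\ge t}\frac{-\ln\psi(s)}{\bar\Phi(s)}.$$

**Lemma 4.** Let $\mathbf N$ be standard normal in $\mathbb R^n$. For countably many unit vectors $u_j$ and thresholds $t_j>0$,
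$$\mathbb P(\langle u_j,\mathbf N\rangle\le t_j\text{ for all }j)\ge\prod_j\psi(t_j).$$
Moreover, $\eta(t)\to1$ as $t\to\infty$.

This one-sided Khatri–Šidák inequality is closely related to the non-symmetric correlation inequalities of Szarek and Werner [8] and Nakamura and Tsuji [9]. The factor $\psi$ appears in Mulgund's proof of the weak simplex conjecture [10], which concerns equal thresholds. We need unequal thresholds and give a direct proof. The induction on an infimum over exponential tilts is modelled on Gurvits's capacity method [11].

*Proof.* For a polyhedron $K$ with $0$ in its interior, put
$$\Psi(K)=\inf_{a\in\mathbb R^n}\mathbb E\big[e^{\langle a,\mathbf N\rangle}1_K(\mathbf N)\big].$$
Then $\Psi(\mathbb R^n)=1$ and $\Psi(K)\le\mathbb P(\mathbf N\in K)$. By induction and a monotone limit, it suffices to prove, for a unit vector $u$ and $t>0$, that
$$\Psi(K\cap\{\langle u,\cdot\rangle\le t\})\ge\psi(t)\Psi(K).$$

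Fix $a$ and let $f(s)=\mathbb E[e^{\langle a,\mathbf N\rangle}1_K(\mathbf N)\mid\langle u,\mathbf N\rangle=s]$. This function is finite, and positive near $0$. It is log-concave by Prékopa's theorem that marginals of log-concave functions are log-concave. By the definition of $\Psi$,
$$\int f(s)e^{-cs}\varphi(s)\,ds\ge\Psi(K)\qquad\text{for all }c\in\mathbb R. \tag{4}$$
We must show that $A:=\int_{-\infty}^tf\varphi$ is at least $\psi(t)\Psi(K)$.

If $f(t)=0$, then $f$ vanishes on $[t,\infty)$, and (4) with $c=0$ suffices.

Otherwise choose $h(s)=Ce^{bs}$ with $h(t)=f(t)$ and $\int_{-\infty}^th\varphi=A$. This is possible because $\int_{-\infty}^te^{b(s-t)}\varphi(s)\,ds$ decreases continuously from $\infty$ to $0$ as $b$ increases through $\mathbb R$.

The concave function $\ln(f/h)$ vanishes at $t$. It is non-negative somewhere to the left of $t$, because the two integrals agree. Hence $f\le h$ on $[t,\infty)$, and there is $s_0\in[-\infty,t)$ with $f\ge h$ on $(s_0,t]$ and $f\le h$ on $(-\infty,s_0)$.

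Let $c=\max\{b,0\}$. If $s_0$ is finite, then $(f-h)(e^{-cs}-e^{-cs_0})\le0$ on $(-\infty,t]$. If $s_0=-\infty$, then $f=h$ almost everywhere on that interval. In both cases $\int_{-\infty}^t(f-h)e^{-cs}\varphi\le0$. Adding the integral over $[t,\infty)$ and using (4), we get
$$\Psi(K)\le\int h(s)e^{-cs}\varphi(s)\,ds=Ce^{(b-c)^2/2}.$$
On the other hand, $A=Ce^{b^2/2}\Phi(t-b)$. If $b\ge0$, this gives $A\ge C\psi(t)\ge\psi(t)\Psi(K)$. If $b<0$, it gives $A\ge\Phi(t-b)\Psi(K)\ge\psi(t)\Psi(K)$.

For the last claim, the function
$$b\mapsto\frac{b^2}2+\ln\Phi(t-b)=\ln\int_{-\infty}^te^{bs}\varphi(s)\,ds$$
is convex. For large $t$, its derivative $b-\varphi(t-b)/\Phi(t-b)$ is positive at $b=t^{-2}$. The infimum defining $\psi(t)$ is then attained in $[0,t^{-2}]$, so
$$\bar\Phi(t)\le-\ln\psi(t)\le-\ln\Phi(t-t^{-2})=(1+o(1))\bar\Phi(t).\qquad∎$$

## 4. Local asymptotics

Throughout Sections 4 and 5 we assume (S) and $V<\infty$.

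### 4.1 A small Gaussian perturbation of the input

Let $U=(G,S)$, and let $N\sim\mathcal N(0,1)$ be independent of $U$. For $|\epsilon|<1$ put
$$G_\epsilon=\sqrt{1-\epsilon^2}\,G+\epsilon N,\qquad X_\epsilon=\kappa(G_\epsilon,S).$$
Each $X_\epsilon$ has law $P_X$, and $X_0$ is a function of $U$.

Let $\mathsf P_\epsilon$ be the law of $(U,N,Y)$ when $Y$ is drawn from the channel with input $X_\epsilon$. Its density with respect to $\nu=P_U\otimes P_N\otimes P_Y$ is $p_\epsilon=r(X_\epsilon,Y)$.

**Lemma 5.** There is a measurable function $\ell(U,Y)$ with $J:=\mathbb E_{\mathsf P_0}\ell^2\in(0,\infty)$ such that
$$\frac{\sqrt{p_\epsilon}-\sqrt{p_0}}{\epsilon}\to\tfrac12N\ell\sqrt{p_0}\quad\text{in }L^2(\nu)\text{ as }\epsilon\to0. \tag{5}$$
Furthermore, for every $t\ne0$,
$$a(t):=\mathbb E\,\big|\mathbb E[e^{it\ln r(X,Y)}\mid Y]\big|^2<1. \tag{6}$$
In particular $V>0$.

*Proof.* For almost every $s$, we have $P_{Y|X=\kappa(g,s)}\ll P_Y$ for almost every $g$, and hence for all $g$ by continuity. Let $\chi(g,s)\in L^2(P_Y)$ be the square root of the density.

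A Lipschitz curve in a Hilbert space is differentiable almost everywhere and is the integral of its derivative. So $\dot\chi=\partial_g\chi$ exists almost everywhere, is bounded in norm, and is non-zero with positive probability. Take jointly measurable versions. By the chain rule,
$$\frac{\chi(G_\epsilon,S)-\chi(G,S)}\epsilon\to N\dot\chi(G,S)\quad\text{in }L^2(P_Y),\text{ almost surely}.$$
The norm of this quotient is at most a constant times $|N|+|G|$. By dominated convergence, the limit also holds in $L^2(\nu)$.

Where $\chi=0$, the left and right difference quotients have opposite signs, so $\dot\chi=0$ almost everywhere there. Set $\ell=2\dot\chi/\chi$ where $\chi>0$, and $\ell=0$ elsewhere. Then (5) holds, and $J=4\mathbb E\|\dot\chi\|^2\in(0,\infty)$.

Suppose $a(t)=1$ for some $t\ne0$. Then, given $Y$, the variable $\ln r(X,Y)$ lies in one coset of $(2\pi/t)\mathbb Z$. So for each $\epsilon$,
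$$p_\epsilon/p_0\in\{0\}\cup e^{(2\pi/t)\mathbb Z}\qquad\nu\text{-almost everywhere on }\{p_0>0\}.$$
Along a subsequence, (5) holds almost everywhere. Along it $p_\epsilon/p_0\to1$ on $\{p_0>0\}$, so the ratio eventually equals $1$. This forces $N\ell\sqrt{p_0}=0$, contradicting $J>0$. ∎

Now fix $\tau>0$ and set $\epsilon=\tau/\sqrt{nJ}$. Take $n$ independent copies $(\mathbf U,\mathbf N)$ of $(U,N)$, with corresponding input blocks $\mathbf X_\epsilon$ and $\mathbf X_0$. Let $u_{\mathbf y}=u_{\mathbf y}(\mathbf U)$ be the unit vector in the direction $(\ell(U_i,y_i))_{i\le n}$. If that vector is zero, use a fixed unit vector. Define the linearised information density
$$\tilde\imath_{\mathbf y}=\imath(\mathbf X_0;\mathbf y)+\tau\langle u_{\mathbf y},\mathbf N\rangle-\tau^2/2 .$$

**Lemma 6.** Under $\mathsf P_\epsilon^{\otimes n}$, we have $\tilde\imath_{\mathbf Y}-\imath(\mathbf X_\epsilon;\mathbf Y)\to0$ in probability, and $\zeta:=\langle u_{\mathbf Y},\mathbf N\rangle$ converges in law to $\mathcal N(\tau,1)$.

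*Proof.* Statement (5) is differentiability in quadratic mean, with score $N\ell$ and Fisher information $J$. The local asymptotic normality theorem [12, Theorem 7.2] then gives, under $\mathsf P_0^{\otimes n}$,
$$\imath(\mathbf X_\epsilon;\mathbf Y)-\imath(\mathbf X_0;\mathbf Y)=\ln\prod_i\frac{p_\epsilon}{p_0}(U_i,N_i,Y_i)=\epsilon\sum_iN_i\ell(U_i,Y_i)-\frac{\tau^2}2+o_P(1).$$
Under $\mathsf P_0^{\otimes n}$, the vector $\mathbf N$ is independent of $(\mathbf U,\mathbf Y)$, so $\zeta\sim\mathcal N(0,1)$. Also $n^{-1}\sum_i\ell(U_i,Y_i)^2\to J$ in probability. The log-likelihood ratio is therefore $\tau\zeta-\tau^2/2+o_P(1)$.

By Le Cam's first lemma [12, Example 6.5], the two sequences of laws are mutually contiguous. So the same expansion holds under $\mathsf P_\epsilon^{\otimes n}$. Le Cam's third lemma [12, Example 6.7] gives the limit law of $\zeta$. ∎

### 4.2 A conditional local limit theorem

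Put $\sigma_n=\sqrt{nV}$, $m(\mathbf y)=\mathbb E[\imath\mid\mathbf Y=\mathbf y]$, and
$$e_n(\mathbf y)=\sup_{\theta\in\mathbb R}\Big|\sigma_ne^\theta q_{\mathbf y}(\theta)-\varphi\Big(\frac{\theta-m(\mathbf y)}{\sigma_n}\Big)\Big|.$$

**Lemma 7.** $\mathbb E\,e_n(\mathbf Y)\to0$.

*Proof.* We run the classical Fourier argument conditionally on $\mathbf Y$. Let
$$\Gamma_n(t)=\mathbb E\big[e^{it(\imath-m(\mathbf Y))/\sigma_n}\mid\mathbf Y\big].$$
The variable $\imath-m(\mathbf Y)$ is a sum of $n$ i.i.d. centred terms of variance $V$, so $\mathbb E\Gamma_n(t)\to e^{-t^2/2}$.

The function $a$ in (6) is the characteristic function of the difference of two conditionally independent copies of $\ln r(X,Y)$ given $Y$. This difference has mean $0$ and variance $2V$. Hence
$$\mathbb E|\Gamma_n(t)|^2=a(t/\sigma_n)^n\to e^{-t^2}.$$
It follows that $\Gamma_n(t)\to e^{-t^2/2}$ in $L^2$ for each $t$.

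Let $k$ be continuous and integrable, with compactly supported Fourier transform $\hat k$. Fourier inversion gives
$$\sup_\theta\Big|\sigma_n\mathbb E[k(\imath-\theta)\mid\mathbf Y]-\varphi\Big(\frac{\theta-m(\mathbf Y)}{\sigma_n}\Big)\int k\Big|\le\frac1{2\pi}\int\big|\hat k(t/\sigma_n)\Gamma_n(t)-\hat k(0)e^{-t^2/2}\big|\,dt. \tag{7}$$
By (6), continuity, and the expansion of $a$ at $0$, there is $c>0$ with $a(t)\le e^{-ct^2}$ on the support of $\hat k$. So $\mathbb E|\Gamma_n(t)|\le e^{-ct^2/(2V)}$ whenever $\hat k(t/\sigma_n)\neq0$. By dominated convergence, the right side of (7) has expectation tending to $0$.

A change of measure gives $e^\theta q_{\mathbf Y}(\theta)=\mathbb E[k_0(\imath-\theta)\mid\mathbf Y]$, where $k_0(s)=e^{-s}1\{s>0\}$. For each $\delta>0$ there are continuous integrable functions $k_-\le k_0\le k_+$ with compactly supported Fourier transforms and $\int(k_+-k_-)<\delta$ [13]. Applying (7) to $k_\pm$ and using $\int k_0=1$, we get $\limsup\mathbb E e_n(\mathbf Y)\le\delta$. ∎

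Let $\xi=(\imath-m(\mathbf Y))/\sigma_n$, which converges in law to $\mathcal N(0,1)$. The rank $\rho$ lies between $q_{\mathbf Y}(\imath)$ and the left limit $q_{\mathbf Y}(\imath-)$. Therefore
$$|\sigma_ne^{\imath}\rho-\varphi(\xi)|\le e_n(\mathbf Y). \tag{8}$$

By (8), the variable $e_n(\mathbf Y)-\ln(\sigma_ne^\imath\rho)$ is non-negative. By (8) and Lemma 7, it converges in law to $-\ln\varphi(N)$, whose mean is $\frac12\ln(2\pi e)$. Fatou's lemma and Lemmas 3 and 7 now give
$$F_n\ge nI+\tfrac12\ln(2\pi e\,nV)-1-o(1). \tag{9}$$

## 5. Proof of Theorem 1

The main step replaces the union bound in Lemma 3 by a Poisson bound.

**Proposition 8.** For every sequence of schemes of finite cost and every $v>0$,
$$\limsup_{n\to\infty}\mathbb P(R\le v)\le1-e^{-v}.$$

*Proof.* Fix $\lambda>v$ and a large $\tau$. Generate the input as $\mathbf X=\mathbf X_\epsilon$, as in Section 4.1, with $(\mathbf U,\mathbf N)$ independent of $(Z,\Theta)$. The scheme simulates the channel exactly, so $(\mathbf U,\mathbf N,\mathbf Y)\sim\mathsf P_\epsilon^{\otimes n}$. Lemma 6 therefore applies, whatever the scheme is.

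**Step 1: linearising barely changes the rank of the selected codeword.** For fixed $\mathbf y$, the variable $\langle u_{\mathbf y},\mathbf N\rangle$ is standard normal and independent of $\mathbf U$. Also $\mathbf X_0\sim P_X^{\otimes n}$. Hence
$$\tilde q_{\mathbf y}(\theta):=\mathbb P(\tilde\imath_{\mathbf y}>\theta)=\mathbb E\,q_{\mathbf y}(\theta-D),\qquad D=\tau N-\tau^2/2 .$$
This function is continuous and non-increasing on $\mathbb R$, and tends to $0$ at $+\infty$.

Write $e^\theta\tilde q_{\mathbf y}(\theta)=\mathbb E[e^{D}e^{\theta-D}q_{\mathbf y}(\theta-D)]$. Since $\mathbb Ee^D=1$ and $\varphi$ is $1$-Lipschitz,
$$\sup_\theta\Big|\sigma_ne^\theta\tilde q_{\mathbf y}(\theta)-\varphi\Big(\frac{\theta-m(\mathbf y)}{\sigma_n}\Big)\Big|\le e_n(\mathbf y)+\frac{\mathbb E[e^D|D|]}{\sigma_n}.$$
Take $\mathbf y=\mathbf Y$ and $\theta=\tilde\imath_{\mathbf Y}-b$, for a fixed real $b$. Compare with (8), using Lemmas 6 and 7 and the tightness of $\xi$. This gives
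$$\tilde q_{\mathbf Y}(\tilde\imath_{\mathbf Y}-b)/\rho\to e^b\quad\text{in probability}. \tag{10}$$

**Step 2: attach half-spaces to the codewords.** For each codeword $\mathbf y$ define
$$\theta_{\mathbf y}=\inf\{\theta\in\mathbb R:\tilde q_{\mathbf y}(\theta)\le\lambda\pi(\mathbf y)\}.$$
This threshold depends only on $\mathbf y$ and $Z$. Call $\mathbf y$ *active* if $\theta_{\mathbf y}$ and $\imath(\mathbf X_0;\mathbf y)$ are finite and
$$t_{\mathbf y}:=\frac{\theta_{\mathbf y}-\imath(\mathbf X_0;\mathbf y)+\tau^2/2}{\tau}\ge\frac\tau2 .$$
For an active codeword, $\langle u_{\mathbf y},\mathbf N\rangle>t_{\mathbf y}$ is equivalent to $\tilde\imath_{\mathbf y}>\theta_{\mathbf y}$. Let $\mathcal A$ be the event that this holds for some active codeword.

The active set, the vectors $u_{\mathbf y}$ and the thresholds $t_{\mathbf y}$ are functions of $(\mathbf U,Z)$, which is independent of $\mathbf N$. Put $\Lambda=\sum_{\mathbf y\text{ active}}\bar\Phi(t_{\mathbf y})$. Lemma 4 gives
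$$\mathbb P(\mathcal A\mid\mathbf U,Z)\le1-e^{-\eta(\tau/2)\Lambda}.$$
Since $(\mathbf U,\mathbf N)$ is independent of $Z$,
$$\mathbb E[\Lambda\mid Z]\le\sum_{\mathbf y:\ \theta_{\mathbf y}\text{ finite}}\tilde q_{\mathbf y}(\theta_{\mathbf y})\le\lambda\sum_{\mathbf y}\pi(\mathbf y)=\lambda.$$
By Jensen's inequality,
$$\mathbb P(\mathcal A)\le1-e^{-\eta(\tau/2)\lambda}. \tag{11}$$

**Step 3: the half-spaces cover most of $\{R\le v\}$.** Consider the event
$$\mathcal E=\{2\lambda e^{-\tau}<R\le v\}\cap\{\zeta\ge1+\tau/2\}.$$
Apply (10) with $b=0$ and $b=\tau$. On $\mathcal E$, outside an event of probability $o(1)$,
$$\tilde q_{\mathbf Y}(\tilde\imath_{\mathbf Y})<\lambda\pi(\mathbf Y)<\tilde q_{\mathbf Y}(\tilde\imath_{\mathbf Y}-\tau),$$
and $\tilde\imath_{\mathbf Y}$ is finite. These inequalities imply $\tilde\imath_{\mathbf Y}-\tau<\theta_{\mathbf Y}<\tilde\imath_{\mathbf Y}$, that is,
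$$\zeta-1<t_{\mathbf Y}<\zeta.$$
So $\mathbf Y$ is active and $\mathcal A$ occurs. Thus $\mathbb P(\mathcal E)\le\mathbb P(\mathcal A)+o(1)$.

Lemma 3 gives $\mathbb P(R\le2\lambda e^{-\tau})\le2\lambda e^{-\tau}$. Lemma 6 gives $\mathbb P(\zeta<1+\tau/2)\to\Phi(1-\tau/2)$. Together with (11),
$$\limsup_n\mathbb P(R\le v)\le2\lambda e^{-\tau}+\Phi(1-\tau/2)+1-e^{-\eta(\tau/2)\lambda}.$$
Let $\tau\to\infty$, and then $\lambda\downarrow v$. ∎

**The lower bound.** Choose schemes with $H(\mathbf Y\mid Z)\le H_n+1/n$. Apply Fatou's lemma to (3), using Proposition 8:
$$\liminf_n(H_n-F_n)\ge\int_0^\infty\big(\min\{v,1\}-1+e^{-v}\big)\frac{dv}{v}=1-\gamma. \tag{12}$$
The integral equals $1+\mathbb E\ln E$ for $E\sim\mathrm{Exp}(1)$, by the same identity as in (3), and $\mathbb E\ln E=-\gamma$.

**The upper bound.** This is Li's inequality (2). We include a short proof for completeness.

Let $Z=(\mathbf Y_j,T_j)_j$ be a Poisson process with intensity $P_Y^{\otimes n}\otimes dt$, $t>0$. Let $j^*$ minimise $T_je^{-\imath(\mathbf X;\mathbf Y_j)}$, and output $\mathbf Y=\mathbf Y_{j^*}$. By the mapping theorem this is a scheme, and $T_{j^*}=e^{\imath}E$ with $E\sim\mathrm{Exp}(1)$ independent of $(\mathbf X,\mathbf Y)$ [2].

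For any conditional density $p(t\mid\mathbf y)$, Jensen's inequality and Campbell's formula give
$$\mathbb E\ln\frac{p(T_{j^*}\mid\mathbf Y)}{\mathbb P(j^*\mid Z)}\le\ln\mathbb E\sum_jp(T_j\mid\mathbf Y_j)=0.$$
Hence $H(\mathbf Y\mid Z)\le H(j^*\mid Z)\le\mathbb E[-\ln p(T_{j^*}\mid\mathbf Y)]$. Take $p(\cdot\mid\mathbf y)$ to be log-normal, with log-mean $m(\mathbf y)-\gamma$ and log-variance $nV+\pi^2/6$. Since $\mathrm{Var}(\ln E)=\pi^2/6$, this gives (2).

**Conclusion.** Write $B_n=nI+\frac12\ln(2\pi e\,nV)$. By (9), (12) and (2),
$$B_n-1-o(1)\le F_n\le H_n-(1-\gamma)+o(1)\le B_n-1+o(1).$$
Both assertions of Theorem 1 follow. ∎

## 6. Proof of Theorem 2

Now assume only that $I<\infty$ and the channel is non-singular.

**Constants.** For $\delta>0$ let
$$\mathcal R=\{(x,x',y):\ r(x,y)>0,\ \ e^\delta\le r(x',y)/r(x,y)\le e^{2\delta}\}.$$
With $X'\sim P_X$ independent of $(X,Y)$, put
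$$\alpha=\mathbb P((X,X',Y)\in\mathcal R),\qquad\beta=\mathbb P((X',X,Y)\in\mathcal R).$$
Non-singularity gives $\mathbb P(0<r(X,Y)<r(X',Y))>0$. So we can fix $\delta$ with $\alpha>0$.

The numbers $\alpha$ and $\beta$ are the integrals of $r(x,y)$ and $r(x',y)$ over $\mathcal R$ with respect to $P_X\otimes P_X\otimes P_Y$. Hence $\beta\ge e^\delta\alpha$. Set
$$L=\lceil4/\alpha\rceil,\qquad k=\lceil(2/\delta)\ln(4L)\rceil,\qquad c_0=\beta^kL^{-4k}\le1.$$
We prove the theorem with $c=c_0^2/32$. All $o(1)$ terms below are uniform over schemes.

**Reduction to overlaps.** Fix a scheme of finite cost and let $\varepsilon=\mathbb P(R>1)$. By (3),
$$H(\mathbf Y\mid Z)-F_n\ge\int_{1-\varepsilon}^1(v-1+\varepsilon)\,dv=\varepsilon^2/2. \tag{13}$$

Say that a codeword $\mathbf y$ *covers* $\mathbf x$ if $\rho_{\mathbf y}(\imath(\mathbf x;\mathbf y))\le\pi(\mathbf y)$. Let $C$ be the number of codewords covering $\mathbf X$. Then $\mathbb EC=1$, and $C=0$ implies $R>1$. Hence
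$$\mathbb P(C\ge2)\le\mathbb E(C-1)_+=\mathbb P(C=0)\le\varepsilon. \tag{14}$$

**Moves.** A *move* $(i,x')$ replaces the $i$th input coordinate by $x'$. Random moves are drawn independently from $\mu=\mathrm{Unif}\{1,\dots,n\}\otimes P_X$. They preserve the law of $(\mathbf X,Z,\Theta)$. A fixed number of random moves use distinct coordinates with probability $1-o(1)$. Define
$$\mathrm{Up}(\mathbf x,\mathbf y)=\{(i,x'):(x_i,x',y_i)\in\mathcal R\},\qquad\mathrm{Down}(\mathbf x,\mathbf y)=\{(i,x'):(x',x_i,y_i)\in\mathcal R\}.$$
By the law of large numbers, $\mu(\mathrm{Up}(\mathbf X,\mathbf Y))\to\alpha$ and $\mu(\mathrm{Down}(\mathbf X,\mathbf Y))\to\beta$ in probability.

Say that a codeword $\mathbf y$ is *near* $\mathbf x$ if
$$\rho_{\mathbf y}(\imath(\mathbf x;\mathbf y)+2k\delta)\le\pi(\mathbf y)\quad\text{and}\quad\alpha/2\le\mu(\mathrm{Up}(\mathbf x,\mathbf y))\le e^{-\delta/2}\beta.$$
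Let $M$ be the number of codewords near $\mathbf X$.

**Step 1: with positive probability, many codewords are near.** Apply $k$ random moves $\omega$ to $\mathbf X$, obtaining $\mathbf X'$. Let $\mathcal G$ be the event that all of the following hold:

- $R\le1$;
- the moves use distinct coordinates and all lie in $\mathrm{Down}(\mathbf X,\mathbf Y)$;
- $\alpha/2\le\mu(\mathrm{Up}(\mathbf X',\mathbf Y))\le e^{-\delta/2}\beta$.

The moves change $\mu(\mathrm{Up})$ by at most $k/n$, and $\alpha<e^{-\delta/2}\beta$. Therefore
$$\mathbb P(\mathcal G)\ge(1-\varepsilon)\beta^k-o(1).$$

On $\mathcal G$, each move lowers the information density by at most $2\delta$, so $\mathbf Y$ is near $\mathbf X'$. The reverse moves $\bar\omega$, which restore the old coordinates, all lie in $\mathrm{Up}(\mathbf X',\mathbf Y)$.

On the event that the coordinates are distinct, the map $(\mathbf X,\omega)\mapsto(\mathbf X',\bar\omega)$ only exchanges independent $P_X$-distributed variables. It therefore preserves the measure, jointly with $(Z,\Theta)$. Consequently
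$$\begin{aligned}\mathbb P(\mathcal G)&\le\mathbb P\big(\omega\in\mathrm{Up}(\mathbf X,\mathbf y)^k\text{ for some }\mathbf y\text{ near }\mathbf X\big)\\&\le\mathbb P(M\ge L)+Le^{-k\delta/2}\beta^k.\end{aligned}$$
By the choice of $k$,
$$\mathbb P(M\ge L)\ge(\tfrac34-\varepsilon)\beta^k-o(1). \tag{15}$$

**Step 2: many near codewords force an overlap.** Condition on $(\mathbf X,Z,\Theta)$ with $M\ge L$, and take $L$ near codewords. The $\mu$-measures of their sets $\mathrm{Up}(\mathbf X,\mathbf y)$ sum to at least $L\alpha/2\ge2$. By Bonferroni's inequality, the measures of the pairwise intersections sum to at least $1$. So two of these sets intersect in measure at least $L^{-2}$.

Apply $2k$ fresh random moves to $\mathbf X$. With conditional probability at least $L^{-4k}-o(1)$, they use distinct coordinates and all lie in this intersection. They then raise the information densities of both codewords by at least $2k\delta$, so both codewords cover the new point.

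The new point has law $P_X^{\otimes n}$ and is independent of $(Z,\Theta)$. By (14) and (15),
$$\varepsilon\ge\mathbb P(C\ge2)\ge L^{-4k}\,\mathbb P(M\ge L)-o(1)\ge c_0(\tfrac34-\varepsilon)-o(1).$$
Since $c_0\le1$, it follows that $\varepsilon\ge c_0/4$ for all large $n$, for every scheme. By (13), $H_n\ge F_n+c_0^2/32$. ∎

## References

1. G. Flamich, *Data Compression with Relative Entropy Coding*, PhD thesis, University of Cambridge, arXiv:2506.16309.
2. C. T. Li and A. El Gamal, Strong functional representation lemma and applications to coding theorems, *IEEE Trans. Inf. Theory* 64 (2018).
3. G. Flamich, S. M. Sriramu and A. B. Wagner, The redundancy of non-singular channel simulation, arXiv:2501.14053.
4. S. M. Sriramu and A. B. Wagner, Optimal redundancy in exact channel synthesis, *Proc. IEEE ISIT*, 2024.
5. S. Hill, F. Alajaji, T. Linder and G. Flamich, Rejection sampling is optimal for relative entropy coding, arXiv:2604.23076.
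6. G. Flamich, S. Hill, F. Alajaji and T. Linder, Functional information, optimal channel simulation and lossy source coding, arXiv:2611.20279.
7. C. T. Li, The optimal constant for one-shot channel simulation and strong functional representation lemma, arXiv:2611.13397.
8. S. J. Szarek and E. Werner, Confidence regions for means of multivariate normal distributions and a non-symmetric correlation inequality for Gaussian measure, arXiv:math/9701205.
9. S. Nakamura and H. Tsuji, The Gaussian correlation inequality for centered convex sets and the case of equality, arXiv:2504.04337.
10. A. Mulgund, Stochastic domination of Gaussian maxima: a resolution of the weak simplex conjecture, arXiv:2607.14087.
11. L. Gurvits, Van der Waerden/Schrijver–Valiant like conjectures and stable (aka hyperbolic) homogeneous polynomials: one theorem for all, *Electron. J. Combin.* 15 (2008).
12. A. W. van der Vaart, *Asymptotic Statistics*, Cambridge University Press, 1998.
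13. S. W. Graham and J. D. Vaaler, A class of extremal functions for the Fourier transform, *Trans. Amer. Math. Soc.* 265 (1981).
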